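\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{{\mathbb R}}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Invisibility in billiards:\\ counting the rays that cross a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Plakhov and Roshchina proved that a mirror body cannot be invisible, or even
have zero resistance, in all directions. We give a short proof of this theorem.
It counts the rays that reach one plane drawn through the body, and it uses
neither phase volume nor lengths of trajectories. For completeness we also
verify their example of a body invisible in two perpendicular directions.
\end{abstract}

\section{Introduction}

Most designs for an invisibility cloak guide light around an object through a
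specially engineered medium (see, e.g., \cite{Schurig}). One may ask how much
can be done with mirrors alone. In geometrical optics this is a question about
the billiard outside a body. The body is invisible in a given direction if the
rays coming in that direction return to their original lines after all their
reflections. If they only recover their original velocity, they pass no
momentum to the body, which then has zero resistance in the sense of Newton's
aerodynamics.

Aleksenko and Plakhov \cite{AP} found bodies invisible in one direction.
Plakhov and Roshchina \cite{PR} found a body invisible in two perpendicular
directions, and proved that no body has zero resistance in all directions (see
also \cite[Chapter 8]{book}). The purpose of this note is to simplify the proof
of the latter theorem.

The proof in \cite{PR} has three ingredients. The first is the invariance of
the natural measure on rays. The second is Santal\'o's formula, which expresses
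the accessible phase volume as the integral of the lengths of trajectories. The
third is a lower bound for this integral, obtained by restricting the
scattering map to each fixed direction. Plakhov \cite{camouflage} later used
the same scheme, with Santal\'o's formula in the form given by Stoyanov
\cite{Stoyanov}, to estimate the mean deviation of rays. In two dimensions a
different, local argument shows that there are only finitely many directions of
invisibility \cite{PRplane}. It relies on the boundary having finitely many
singular points, which is not the case for bodies with edges in $\R^3$.

Our proof needs only the first of the three ingredients, which we prove below.
The principles behind it are classical. In optics, the invariance of the
measure on rays (conservation of \'etendue) limits the amount of light that can
pass through an aperture \cite{WMB}. The fact that an injective measure
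preserving map of a finite measure space into itself is almost onto underlies
Poincar\'e's recurrence theorem, and with it the impossibility of trapping
diffuse light \cite{Tab}. The step that we have not seen elsewhere is to apply
these principles to the first arrival of a ray at a plane cutting the body.

Let us fix the terminology.

\begin{definition}
By a \emph{body} we mean a bounded set $B\subset\R^3$ whose boundary is
piecewise smooth and whose interior is not empty. (Mirrors of zero volume are
treated in Remark~\ref{r:surfaces}.)
\end{definition}

Each oriented line $\ell$ defines a particle that comes from infinity along
$\ell$ at unit speed and is reflected specularly by $\partial B$. We call
$\ell$ \emph{regular} if this particle meets $\partial B$ finitely many times,
always transversally and at smooth points.

\begin{definition}
The body \emph{has zero resistance in the direction} $v\in S^2$ if almost every
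line of direction $v$ is regular and its particle leaves with velocity $v$. It
is \emph{invisible in the direction} $v$ if, moreover, these particles leave
along the lines on which they came.
\end{definition}

An oriented line is given by its direction $v\in S^2$ and the point $p$ where
it meets the plane $v^\perp$. The natural measure on lines is $d\mu=dp\,dv$.
The lines that cross a smooth surface transversally can also be parametrized,
locally, by $v$ and the crossing point $\xi$. Since $p$ is the orthogonal
projection of $\xi$ onto $v^\perp$, we have
\begin{equation}\label{e:measure}
d\mu=|n\cdot v|\,d\xi\,dv,
\end{equation}
where $n$ is the unit normal at $\xi$ and $d\xi$ is the area element.
Reflection in the surface keeps $\xi$ and replaces $v$ with $v-2(n\cdot v)n$.
For each $\xi$ this is an isometry of $S^2$ that does not change $|n\cdot v|$.
Hence \emph{reflection is locally a homeomorphism preserving $\mu$}.

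By transversality, all lines near a regular line are regular, and their
particles are reflected by the same smooth pieces of $\partial B$ in the same
order, at points that depend continuously on the line. So the map $T_k$ that
takes the incoming line to the line of motion after $k$ reflections is, near
each regular line having at least $k$ reflections, a homeomorphism preserving
$\mu$. Here $T_0$ is the identity.

In \cite{PR} the lines are parametrized as in \eqref{e:measure}, using the
boundary of a convex set containing $B$, and the null set of singular or
trapped trajectories is discarded. We have also discarded the grazing
trajectories. This loses nothing, because the lines tangent to a smooth surface
form a null set and reflections preserve $\mu$. In either setting, zero
resistance in all directions gives the following property, and we use nothing
more:
\begin{equation}\label{e:zero}
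\text{$\mu$-almost every line is regular, and its particle leaves with its
initial velocity.}
\end{equation}

Section 2 recalls the example of \cite{PR}, for which we claim no novelty.
Section 3, which does not depend on it, contains the new proof.

\section{A body invisible in two directions}

\begin{theorem}[Plakhov and Roshchina]
Let $v_1,v_2\in S^2$ be perpendicular. Then some body

{\rm (a)} has zero resistance in the directions $v_1$ and $v_2$;

{\rm (b)} is invisible in the directions $v_1$ and $v_2$.
\end{theorem}

\begin{proof}
It is enough to prove (b). Choose coordinates in which $v_1=(0,-1,0)$ and
$v_2=(0,0,-1)$, and put $f(x)=(x^2-1)/2$. The parabola $y=f(x)$ has its focus
at the origin.

First consider the plane figure
\[
A_c=\{(x,y):\ c\le |x|\le 3,\ \ |y|\le f(x)\},\qquad 2\le c<3 .
\]
A particle falling vertically with abscissa $x$, where $c<|x|<3$, hits $A_c$ at
$a=(x,f(x))$ and is reflected toward the origin. It flies freely from $a$ to
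$-a$, since
\[
|t|f(x)-f(tx)=\tfrac12(1-|t|)(1+|t|x^2)>0\qquad\text{for } |t|<1 .
\]
By central symmetry the tangents at $a$ and $-a$ are parallel, so the second
reflection restores the velocity. The particle goes on falling with abscissa
$-x$. Both $A_c$ and the segment $[a,-a]$ lie in the strip $|y|\le4$.

Now let
\[
B=\bigl\{(x,y,z):\ 2\le|x|\le3,\ \ \bigl||y|-5\bigr|\le f(x),\ \
\bigl||z|-5\bigr|\le f(x)\bigr\}.
\]
Almost every line of direction $v_1$ either misses $B$ or satisfies $2<|x|<3$
and $\bigl||z|-5\bigr|<f(x)$. In the second case the plane $z=\mathrm{const}$
containing the line cuts $B$ in two copies of a figure $A_c$ with $c<|x|$,
centered at $y=5$ and $y=-5$. At interior points of their parabolic arcs,
$\partial B$ is smooth and its normal lies in this plane. So the particle stays
in the plane, the upper copy changes its abscissa from $x$ to $-x$, and the
lower copy changes it back. Thus $B$ is invisible in the direction $v_1$.
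Exchanging $y$ and $z$ preserves $B$, so the same holds for $v_2$.
\end{proof}

\section{Impossibility of invisibility in all directions}

\begin{theorem}[Plakhov and Roshchina]\label{t:all}
No body

{\rm (a)} is invisible in all directions;

{\rm (b)} has zero resistance in all directions.
\end{theorem}

\begin{proof}
The idea is that a body of zero resistance lets all the light through every
plane, whereas a plane that cuts the body is partly blocked.

It is enough to prove (b). Suppose that a body $B$ satisfies \eqref{e:zero}.
Draw a plane $P$ through an interior point of $B$. Let $L$ be the set of
oriented lines that meet a fixed closed ball containing $B$. Then
$\mu(L)<\infty$.

For almost every $\ell\in L$ the initial and final velocities of the particle
are equal and not parallel to $P$. Such a particle is on opposite sides of $P$
in the remote past and in the remote future, so it must meet $P$. Put
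\[
F(\ell)=\text{the oriented line along which the particle first arrives at } P .
\]
This map is defined almost everywhere on $L$ and has three properties.

\begin{enumerate}
\item[(i)] \emph{$F$ takes values in $L$.} The line $F(\ell)$ either is $\ell$
or passes through a point of reflection.

\item[(ii)] \emph{$F$ is injective.} Just before its first arrival the particle
is off $P$, so $F(\ell)$ meets $P$ only at the point of arrival. Thus $F(\ell)$
determines the position and the velocity of the arriving particle, and running
the motion backward recovers $\ell$.

\item[(iii)] \emph{$F$ preserves $\mu$.} We have $F(\ell)=T_k(\ell)$, where $k$
is the number of reflections before the arrival. This number is a measurable
function of $\ell$, because the points of reflection depend continuously on
$\ell$. Each $T_k$ preserves $\mu$ locally, so the domain of $F$ splits into
countably many measurable sets on each of which $F$ preserves $\mu$. By (ii)
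their images are disjoint.
\end{enumerate}

Since $\mu(L)$ is finite, it follows that almost every line of $L$ is a value
of $F$. But the lines that cross $P$ at interior points of $B$ form a nonempty
open subset of $L$. None of them is a value of $F$, because no particle gets
inside $B$. This is a contradiction.
\end{proof}

\begin{remark}\label{r:surfaces}
It is noted in \cite{PR} that Theorem~\ref{t:all} also holds when $B$ is a
bounded piecewise smooth surface. Our proof covers this case with a different
choice of $P$. Take a smooth point $q\in B$ with unit normal $n$, and take
$\varepsilon>0$ so small that the segment $[q,\,q+2\varepsilon n]$ meets the
closure of $B$ only at $q$. Let $P$ be the plane through $q+\varepsilon n$
perpendicular to $n$. As before, almost every line of $L$ is a value of $F$.
Now consider a particle that arrives at $P$ along an oriented line close to the
normal line $t\mapsto q+tn$. It has just been reflected near $q$, almost
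perpendicularly, so it already crossed $P$ on its way to that reflection. Hence
$F$ again omits a nonempty open subset of $L$, a contradiction.
\end{remark}

\begin{remark}
For an arbitrary body and an arbitrary plane $P$, properties (i)--(iii) hold on
the set of regular lines of $L$ that are not parallel to $P$ and whose
particles reach $P$. Let $S$ be the area of $P\cap\operatorname{int}B$. By
\eqref{e:measure}, the lines crossing this section have measure
$S\int_{S^2}|n\cdot v|\,dv=2\pi S$. Therefore the incoming lines whose
particles never reach $P$ have measure at least $2\pi S$.
\end{remark}

\end{document}
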